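\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Imaginary Powers, Fredholm Determinants, and Relative $\zeta$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a relative $\zeta$-regularized determinant is given by a Fredholm determinant as soon as the relative $\zeta$-function exists, as a trace, on a segment of the imaginary axis. The identity of Gesztesy and Kirsten between this determinant and the symmetrized perturbation determinant is shown to hold without a spectral gap, semiboundedness, self-adjointness, or decay of the resolvent trace.

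For Schr\"odinger operators on a half-line we find all potentials for which the $\zeta$-function exists in this sense: they are those with a nonresonant Jost solution of Besov class $B^1_{1,1}$. The determinant then equals the Jost function, also at the threshold of the continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks when a relative $\zeta$-regularized determinant is a Fredholm determinant. Its starting point is the main abstract result of Gesztesy and Kirsten \cite[Theorems 2.8, 2.9]{GK19}. They consider self-adjoint operators $S_1,S_2$, bounded from below, with essential spectra in $[\lambda_1,\infty)$ for some $\lambda_1>0$. The trace of the resolvent difference is assumed to be $O(|z|^{-1-\varepsilon})$ at infinity and to be given by a symmetrized perturbation determinant. For invertible $S_j$ they conclude that
\begin{equation}\label{1.1}
e^{-\zeta'(0;S_1,S_2)}=\det\Big(\ol{S_2^{1/2}S_1^{-1}S_2^{1/2}}\Big).
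\end{equation}

Section \ref{s2} removes these restrictions. We take the relative $\zeta$-function literally,
\begin{equation}\label{1.2}
\zeta(s;S_1,S_2)=\tr\big(S_2^{-s}-S_1^{-s}\big).
\end{equation}
Theorem \ref{t2.2} shows that if this trace exists for a set of $s\in i\R$ of positive measure, then it exists on all of $i\R$, is differentiable at $0$, and
\begin{equation}\label{1.3}
\det\big(S_2^{s}S_1^{-s}\big)=e^{-s\,\zeta'(0;S_1,S_2)},\quad s\in i\R .
\end{equation}
Theorem \ref{t2.4} treats $S_2=S_1^{1/2}(I+K)S_1^{1/2}$ with $K$ trace class. Here \eqref{1.2} exists on $i\R$ if and only if $\det(I+K)\neq0$, and then $e^{-\zeta'(0;S_1,S_2)}=\det(I+K)$. The spectra may reach $0$ and extend to $\pm\infty$, and the operators need not be self-adjoint. The result of \cite{GK19}, without its decay hypothesis, is Corollary \ref{c2.7}.

Section \ref{s3} turns to Schr\"odinger operators on a half-line. In \cite[Sect.~4]{GK19} the potential satisfies $\int_0^\infty(1+x)|q|\,dx<\infty$, and both operators are shifted by some $\lambda_1>0$. Theorem \ref{t3.2} permits $\lambda_1=0$ and replaces the short-range condition by a necessary and sufficient one. It includes potentials for which the right-hand side of \eqref{1.1} does not exist (Example \ref{e3.8}).

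Relative $\zeta$-functions go back to M\"uller \cite{Mu98}, and symmetrized determinants were studied in \cite{GZ12}. Later work compares $\zeta$- and Fredholm determinants for discrete spectra, given asymptotic expansions; see \cite{FGKS21}, \cite{FPS24}, \cite{HL22}. For self-adjoint pairs, the integrability in Theorem \ref{t2.4} is closely related to the known weighted integrability of the spectral shift function under relatively trace class perturbations (cf.\ \cite{AP24}); its proof uses Kato's factorization method \cite{Ka66}. The averaging in the proof of Theorem \ref{t2.2} is borrowed from bounded perturbations of dynamics \cite{BR76}. For short-range potentials, the identification of Fredholm determinants with Jost functions is due to Jost and Pais \cite{JP51}. The class $B^1_{1,1}$ is familiar from Peller's criterion for trace class Hankel operators \cite{Pe03}, and it occurs in \cite{FP15} as a condition on $g$ for $g(-\Delta+q)-g(-\Delta)$ to be trace class. Here it is a condition on the potential. For the zero-energy Birman--Schwinger operator itself, the necessary and the sufficient trace class conditions of \cite{AJPR} do not coincide.

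We do not treat pairs for which \eqref{1.2} fails to exist on $i\R$ and a further regularization is required, such as a Dirichlet condition compared with a Robin condition. Theorem \ref{t3.2} also excludes the one boundary condition for which the free Jost function vanishes.

As for notation, $\cH$ is a separable complex Hilbert space whose scalar product is linear in the second factor. The trace and Hilbert--Schmidt classes are $\cB_1$ and $\cB_2$, with norms $\|\cdot\|_1$ and $\|\cdot\|_2$. For self-adjoint $S_j$, $E_j^{\pm}$ denote the spectral projections for $\pm(0,\infty)$. We write $1_J$ for the characteristic function of $J$, and $C$ for constants that may change from line to line.

\section{Relative $\zeta$-Functions and Fredholm Determinants of Operators}\label{s2}

We first recall some facts from \cite{Mc86} and \cite[Chs.~2, 3, 5, 7]{Ha06}. A closed operator $A$ in $\cH$ is \emph{sectorial} if $(-\infty,0)\subset\rho(A)$ and $y(A+y)^{-1}$ is uniformly bounded for $y>0$. Let $A$ be injective and sectorial. Then $y(A+y)^{-1}$ and its adjoint tend strongly to $0$ as $y\downarrow0$ and to $I$ as $y\to\infty$. The \emph{convergence lemma} states that if functions $g_n$ are uniformly bounded and holomorphic on a sector around the spectrum, $g_n\to g$ pointwise, and $\sup_n\|g_n(A)\|<\infty$, then $g(A)$ is bounded and $g_n(A)\to g(A)$ strongly.

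If all $A^{it}$, $t\in\R$, are bounded, they form a strongly continuous group with generator $i\ln A$. By McIntosh's theorem, $A$ then has a bounded $H^\infty$-calculus on a sector $|\arg\lambda|<\omega<\pi$, so that $\|A^{it}\|\le Ce^{\omega|t|}$, and both $A$ and $A^*$ satisfy
\begin{equation}\label{2.1}
\int_0^\infty dy\,\|A^{1/2}(A+y)^{-1}f\|^2\le C\|f\|^2,\quad f\in\cH .
\end{equation}

We fix $\theta\in(0,\pi]$ and use the ray $R_\theta=\{ye^{i\theta}\,|\,y\ge0\}$ as branch cut.

\begin{hypothesis}\label{h2.1}
The operator $A=-e^{-i\theta}S$ is injective and sectorial, and $A^{it}$ is bounded for all $t\in\R$.
\end{hypothesis}

We set $S^{s}=e^{-i(\pi-\theta)s}A^{s}$ and $\ln S=\ln A-i(\pi-\theta)$. Hypothesis \ref{h2.1} thus says that the operators in \eqref{1.2} are defined and bounded for $s\in i\R$. It holds for injective m-accretive $S$ with $\theta=\pi$. It also holds for \emph{every} injective self-adjoint $S$ and $\theta\in(0,\pi)$, with negative numbers receiving the argument $-\pi$, as in \cite{GK19}.

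\begin{theorem}\label{t2.2}
Let $S_1,S_2$ satisfy Hypothesis \ref{h2.1}. The following are equivalent:\\
$(i)$ $S_2^{-s}-S_1^{-s}\in\cB_1$ for all $s$ in a subset of $i\R$ of positive measure.\\
$(ii)$ $S_2^{-s}-S_1^{-s}\in\cB_1$ for all $s\in i\R$.\\
$(iii)$ $\ln S_2=W(\ln S_1+V)W^{-1}$ for some $V\in\cB_1$ and some invertible $W\in I+\cB_1$.\\
In this case \eqref{1.2} is differentiable at $s=0$ along $i\R$, $\zeta'(0;S_1,S_2)=-\tr V$, and \eqref{1.3} holds. If $S_1,S_2$ are self-adjoint, then $E_2^--E_1^-\in\cB_1$ and
\begin{equation}\label{2.2}
\Im\zeta'(0;S_1,S_2)=\pi\tr(E_2^--E_1^-)\in\pi\mathbb Z .
\end{equation}
\end{theorem}

\begin{proof}
Put $U_j(t)=S_j^{it}$, $u(t)=U_2(t)U_1(-t)$, $c(t)=u(t)-I$, and $\alpha_r(T)=U_2(r)TU_1(-r)$. Then $\alpha$ is a strongly continuous group on $\cB_1$, and
\begin{equation}\label{2.3}
c(t+r)=c(r)+\alpha_r(c(t)),\qquad c(-t)=-\alpha_{-t}(c(t)).
\end{equation}
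Hence $\{t\,|\,c(t)\in\cB_1\}$ is a subgroup of $\R$. By Steinhaus' theorem, $E-E$ is a neighborhood of $0$ whenever $E$ has positive measure, so $(i)$ implies $(ii)$. The converse is trivial.

Assume $(ii)$. The space $\cB_1$ is separable and normed by the finite rank operators, so $c:\R\to\cB_1$ is measurable by Pettis' theorem. Thus $\|c\|_1$ is bounded on a bounded set of positive measure, and by \eqref{2.3} and Steinhaus' theorem on every compact set. Integrating \eqref{2.3} in $t$ gives
\[
c(r)=\int_r^{r+1}dt\,c(t)-\alpha_r\Big(\int_0^1dt\,c(t)\Big),
\]
so $c$ is continuous in $\cB_1$. Choose $h>0$ so small that $W=h^{-1}\int_0^hdt\,u(t)$ satisfies $\|W-I\|_1<1$, and let $Z=c(h)/h$. Since $u(r+h)-u(r)=h\alpha_r(Z)$,
\[
\alpha_t(W)-W=\frac1h\int_t^{t+h}dr\,u(r)-\frac1h\int_0^hdr\,u(r)=\int_0^tdr\,\alpha_r(Z).
\]
Thus $U_2(t)W=(W+tZ+o(t))U_1(t)$. Consequently $U_1(t)f$ is differentiable at $t=0$ if and only if $U_2(t)Wf$ is, and $(iii)$ holds with $V=-iW^{-1}Z$.

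Assume $(iii)$. Duhamel's formula yields, in $\cB_1$,
\begin{equation}\label{2.4}
S_2^sW-WS_1^s=s\int_0^1dr\,S_2^{rs}WVS_1^{(1-r)s},\quad s\in i\R .
\end{equation}
For bounded $X$, the operator $X-W^{-1}XW=W^{-1}[W-I,X]$ is trace class with trace zero. Hence, for bounded $X_1,X_2$ with $X_2W-WX_1\in\cB_1$,
\begin{equation}\label{2.5}
X_2-X_1\in\cB_1,\qquad\tr(X_2-X_1)=\tr\big(W^{-1}(X_2W-WX_1)\big).
\end{equation}
This proves $(ii)$ and $\zeta(s;S_1,S_2)=-s\tr V+o(s)$. Since $\det(S_1^sWS_1^{-s})=\det W$, \eqref{2.4} also gives
\[
\det(S_2^sS_1^{-s})=\det(W^{-1}S_2^sWS_1^{-s})=1+s\tr V+o(s).
\]
Moreover, $u(t+r)=u(r)U_1(r)u(t)U_1(-r)$ shows that $\det u(\cdot)$ is multiplicative, and \eqref{1.3} follows.

In the self-adjoint case $U_j(t)^*U_j(t)=I+(e^{2\pi t}-1)E_j^-$. Hence $E_2^--E_1^-\in\cB_1$ and
\[
e^{2t\Im\zeta'(0;S_1,S_2)}=\det(u(t)^*u(t))=\det\big(e^{2\pi tE_2^-}e^{-2\pi tE_1^-}\big).
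\]
Differentiation at $t=0$ gives \eqref{2.2}, since the trace of a difference of projections is an integer \cite{ASS94}.
\end{proof}

We write $S_1\sim S_2$ if both operators satisfy Hypothesis \ref{h2.1} and $(ii)$ holds. This is an equivalence relation, along which $\zeta$ is additive. To relate it to resolvents, let
\[
A_j=-e^{-i\theta}S_j,\qquad\Delta(y)=(A_2+y)^{-1}-(A_1+y)^{-1},\quad y>0 .
\]

\begin{lemma}\label{l2.3}
$(i)$ If $S_1\sim S_2$, then $y\Delta(y)$ is continuous in $\cB_1$, tends to $0$ in $\cB_1$ as $y\downarrow0$ and as $y\to\infty$, and
\begin{equation}\label{2.6}
\zeta'(0;S_1,S_2)=\lim_{N\to\infty}\frac1N\int_0^Ndv\int_{e^{-v}}^{e^v}dy\,\tr\Delta(y).
\end{equation}
$(ii)$ Suppose $S_1$ satisfies Hypothesis \ref{h2.1}, $A_2$ is injective and sectorial, and $\int_0^\infty dy\,\|\Delta(y)\|_1<\infty$. Then $S_1\sim S_2$ and
\begin{equation}\label{2.7}
\zeta(s;S_1,S_2)=e^{is(\pi-\theta)}\,\frac{\sin(\pi s)}{\pi}\int_0^\infty dy\,y^{-s}\tr\Delta(y),\quad s\in i\R .
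\end{equation}
\end{lemma}

\begin{proof}
$(i)$ For $|\arg\lambda|<\pi$,
\[
\frac{y}{\lambda+y}=\frac12+\mathrm{p.v.}\!\int_\R dt\,\frac{y^{it}\lambda^{-it}}{2i\sinh(\pi t)},
\]
and the truncated integrals are uniformly bounded on proper subsectors. By the convergence lemma,
\[
y(A_2+y)^{-1}W-Wy(A_1+y)^{-1}=\int_\R dt\,y^{it}\,\frac{A_2^{-it}W-WA_1^{-it}}{2i\sinh(\pi t)}.
\]
By \eqref{2.4}, written for $A_j$, the numerator has trace norm at most $C|t|e^{\omega|t|}$. So the right-hand side is continuous in $\cB_1$ and vanishes as $\ln y\to\pm\infty$, by the Riemann--Lebesgue lemma. The left-hand side differs from $y\Delta(y)$ by $y(A_2+y)^{-1}(W-I)-(W-I)y(A_1+y)^{-1}$, which has the same two properties. By \eqref{2.5}, $y\tr\Delta(y)$ is the Fourier transform, in the variable $\ln y$, of the continuous integrable function $\tr(A_2^{-it}-A_1^{-it})/(2i\sinh(\pi t))$. Its value at $t=0$ is $\zeta'(0;S_1,S_2)/(2\pi)$, so \eqref{2.6} is Fej\'er's theorem.

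$(ii)$ Fix $s\in i\R\setminus\{0\}$. Choose $\varepsilon_n\downarrow0$ and $N_n\to\infty$ along which $y\|\Delta(y)\|_1\to0$. The functions
\[
g_n(\lambda)=\frac{\sin(\pi s)}{\pi s}\int_{\varepsilon_n}^{N_n}dy\,y^{-s}\frac{d}{dy}\frac{y}{\lambda+y}
\]
tend to $\lambda^{-s}$, boundedly on proper subsectors. Hence the $g_n(A_1)$ are uniformly bounded. An integration by parts shows that $g_n(A_2)-g_n(A_1)$ tends in $\cB_1$ to $\pi^{-1}\sin(\pi s)\int_0^\infty dy\,y^{-s}\Delta(y)$. By the convergence lemma, $A_2^{-s}$ is bounded and this limit equals $A_2^{-s}-A_1^{-s}$.
\end{proof}

Next we come to perturbation determinants.

\begin{theorem}\label{t2.4}
Let $S_1$ satisfy Hypothesis \ref{h2.1}, let $K\in\cB_1$, and suppose that the operator product $S_2=S_1^{1/2}(I+K)S_1^{1/2}$ has no eigenvalue on $R_\theta\setminus\{0\}$. Put
\[
D(z)=\det\big(I+KS_1(S_1-z)^{-1}\big),\quad z\in R_\theta\setminus\{0\},\qquad D(0)=\det(I+K).
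\]
Then $S_1\sim S_2$ if and only if $D(0)\ne0$. In this case $\int_0^\infty dy\,\|\Delta(y)\|_1<\infty$, formula \eqref{2.7} holds with $\tr\Delta(y)=(d/dy)\ln D(ye^{i\theta})$, and
\begin{equation}\label{2.8}
\zeta'(0;S_1,S_2)=-\ln D(0),\qquad e^{-\zeta'(0;S_1,S_2)}=\det(I+K),
\end{equation}
where $\ln D$ is the continuous branch on $R_\theta$ that vanishes at infinity.
\end{theorem}

\begin{proof}
Let $B=A_1^{1/2}$, so that $A_2=B(I+K)B$. Put $T=T(y)=B(A_1+y)^{-1}$ and $M=M(y)=A_1(A_1+y)^{-1}$, and write $K=K_1K_2$ with $K_j\in\cB_2$. The equation $(A_2+y)f=g$ is equivalent to
\begin{equation}\label{2.9}
f\in\dom(B),\qquad f=(A_1+y)^{-1}g-TKBf .
\end{equation}
Indeed, applying $(A_1+y)^{-1}$ to the equation gives \eqref{2.9}. Conversely, \eqref{2.9} gives $(I+K)Bf=Tg+y(A_1+y)^{-1}KBf\in\dom(B)$, and $B$ maps this vector to $g-yf$. For $w=K_2Bf$, \eqref{2.9} becomes $(I+K_2MK_1)w=K_2Tg$. Hence $d(y):=D(ye^{i\theta})=\det(I+K_2MK_1)$ vanishes only if $-y$ is an eigenvalue of $A_2$, which is excluded for $y>0$. It follows that $-y\in\rho(A_2)$ and
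\begin{equation}\label{2.10}
\Delta(y)=-TK_1(I+K_2MK_1)^{-1}K_2T .
\end{equation}
Since $T^2=-dM/dy$, one obtains $\tr\Delta(y)=d'(y)/d(y)$.

The function $K_2M(y)K_1$ is continuous in $\cB_1$ on $[0,\infty]$, with end values $K_2K_1$ and $0$. Thus $d(y)\to D(0)$ as $y\downarrow0$ and $d(y)\to1$ as $y\to\infty$. If $D(0)=0$, the real part of the mean in \eqref{2.6} tends to $+\infty$, so $S_1\not\sim S_2$.

If $D(0)\ne0$, then $S_2$ is injective and the inverse in \eqref{2.10} is uniformly bounded. As $\|T(y)\|\le Cy^{-1/2}$, $A_2$ is sectorial. Applying \eqref{2.1} to $K_1e_n$ and $K_2^*e_n$, for an orthonormal basis $\{e_n\}$, gives
\[
\int_0^\infty dy\,\|\Delta(y)\|_1\le C\int_0^\infty dy\,\|TK_1\|_2\|K_2T\|_2\le C\|K_1\|_2\|K_2\|_2 .
\]
Lemma \ref{l2.3}\,$(ii)$ now yields $S_1\sim S_2$ and $\zeta'(0;S_1,S_2)=\int_0^\infty dy\,d'(y)/d(y)$, which is \eqref{2.8}.
\end{proof}

\begin{remark}\label{r2.5}
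Let $S_1$ be any injective self-adjoint operator and $K'\in\cB_1$ self-adjoint. The form perturbation $S_2=|S_1|^{1/2}(\sgn(S_1)+K')|S_1|^{1/2}$ is of the above type, because $S_1^{1/2}=(E_1^+-iE_1^-)|S_1|^{1/2}$. It is symmetric, so it has no nonreal eigenvalues. The argument leading to \eqref{2.10} then applies to every nonreal $z$ and shows that $S_2$ is self-adjoint. Thus the eigenvalue condition is automatic for $\theta\in(0,\pi)$, and $S_1\sim S_2$ if and only if $\det(I+K'\sgn(S_1))\neq0$, in which case this number equals $e^{-\zeta'(0;S_1,S_2)}$. \hfill$\diamond$
\end{remark}

\begin{remark}\label{r2.6}
If $S_1\sim S_2$ and $0\in\rho(S_1)\cap\rho(S_2)$, then \eqref{2.4} holds for all $\Re s\le0$. So \eqref{1.2} is holomorphic for $\Re s>0$ and continuous for $\Re s\ge0$, and $\zeta(s;S_1,S_2)/s\to-\tr V$ as $s\to0$ in the closed half-plane. Our derivative therefore agrees with the one obtained by analytic continuation, whenever the latter exists.

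For $0\in\rho(S_1)$ and $D(0)\neq0$, a one-sided version of \eqref{2.8} even survives without bounded imaginary powers. Indeed, \eqref{2.10} gives $\|\Delta(y)\|_1\le C/(1+y)$, so \eqref{2.7} holds for $0<s<1$. Abel's theorem then gives $\zeta(s;S_1,S_2)/s\to-\ln D(0)$ as $s\downarrow0$. \hfill$\diamond$
\end{remark}

We now return to the setting of \cite{GK19}, where zero eigenvalues are omitted from \eqref{1.2}.

\begin{corollary}\label{c2.7}
Let $S_1,S_2$ be self-adjoint and bounded from below, with essential spectra in $(0,\infty)$. Let $m_j=\dim\ker(S_j)$, and let $n_j$ be the number of negative eigenvalues of $S_j$. Suppose that
\[
\det\Big(\ol{(S_2-z_0)^{1/2}(S_1-z_0)^{-1}(S_2-z_0)^{1/2}}\Big)
\]
exists and is nonzero for one $z_0$ below both spectra. Let $D(z)$ be the function with this value at $z_0$ and with $-D'/D=\tr\big((S_2-z)^{-1}-(S_1-z)^{-1}\big)$. Then
\[
\zeta'(0;S_1,S_2)=i\pi(n_2-n_1)-\ln\Big(\lim_{z\to0}\big|z^{m_1-m_2}D(z)\big|\Big),
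\]
and $e^{-\zeta'(0;S_1,S_2)}=D(0)$ if $m_1=m_2=0$.
\end{corollary}

\begin{proof}
The operator under the determinant is $XX^*$, where $X=(S_2-z_0)^{1/2}(S_1-z_0)^{-1/2}$ is bounded and injective. As $XX^*$ is invertible, so is $X$. Hence the form domains coincide, and $X^*X=I+K_0$ is unitarily equivalent to $XX^*$. By the proof of Theorem \ref{t2.4}, $D(z)=\det(I+K_0(S_1-z_0)(S_1-z)^{-1})$, which tends to $1$ along $R_\theta$.

Let $\hat S_j=S_j+P_j$, where $P_j$ projects onto $\ker(S_j)$. This changes $\zeta$ by a constant. Since $(S_1-z_0)^{1/2}|\hat S_1|^{-1/2}$ is bounded, $(\hat S_1,\hat S_2)$ is a pair as in Remark \ref{r2.5}. Its determinant is $\hat D(z)=(1-z^{-1})^{m_2-m_1}D(z)$, because both sides have the same logarithmic derivative and tend to $1$. Finally, $\hat D(0)\ne0$ since $\hat S_1$ is invertible and $\hat S_2$ is injective. Now apply \eqref{2.8} and \eqref{2.2}.
\end{proof}

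\begin{example}
Differentiability at $0$ cannot be improved to analyticity. Let $S_1$ and $S_2$ be diagonal with entries $e^{n^2}$ and $e^{n^2+n^{-2}}$, $n\ge1$. Theorem \ref{t2.4} applies, and $\zeta(s)=-s\int_\Omega du\,e^{-su}$ with $\Omega=\bigcup_n[n^2,n^2+n^{-2}]$. Since $\int_\Omega u\,du=\infty$, one has $[\zeta(s)-s\zeta'(0)]/s^2\to\infty$ as $s\downarrow0$. In particular, the decay hypothesis of \cite{GK19} fails. \hfill$\diamond$
\end{example}

\section{Schr\"odinger Operators on a Half-Line}\label{s3}

In this section we decide exactly when $S_1\sim S_2$ holds for Schr\"odinger operators.

\begin{hypothesis}\label{h3.1}
Let $q\in L^1_{\rm loc}([0,\infty))$ be real-valued, with $-(d^2/dx^2)+q$ in the limit point case at $\infty$. Let $\kappa\ge0$ and $\alpha\in[0,\pi)$ satisfy $\cos(\alpha)\ne\kappa\sin(\alpha)$.
\end{hypothesis}

Put $\tau_1=-(d^2/dx^2)+\kappa^2$, $\tau_2=\tau_1+q$, and
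\[
F(u)=\sin(\alpha)u'(0)+\cos(\alpha)u(0).
\]
Let $S_j$ be the self-adjoint realization of $\tau_j$ in $L^2((0,\infty))$ with boundary condition $F(u)=0$. Then $S_1$ is injective and $F(e^{-\kappa x})\ne0$. The shift $\lambda_1$ of \cite{GK19} is $\kappa^2$.

A \emph{bump of width $\ell$} is a real function $\sigma\in C^2(\R)$, supported in an interval of length $\ell$, with $|\sigma^{(k)}|\le\ell^{-k}$ for $k=0,1,2$. For a bounded interval $J$, let $\|g\|_J$ be the infimum of $\sum_k|c_k|$ over all representations $g=\sum_kc_k\sigma_k$ on $J$ by bumps of width at most $|J|$. This complete norm is invariant under affine changes of variable. For $J=(0,1)$ it is, by the atomic decomposition \cite{FJ85}, equivalent to the norm of the Besov space $B^1_{1,1}((0,1))$,
\[
\|g\|_{L^1}+\int_0^{1/2}\frac{dt}{t^2}\int_t^{1-t}dx\,|g(x+t)-2g(x)+g(x-t)| .
\]
We will use the inequalities
\begin{equation}\label{3.1}
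\sup_J|g|\le\|g\|_J\le C\Big(\sup_J|g|+|J|\,\|g''\|_{L^1(J)}\Big),\qquad\|g_1g_2\|_J\le4\|g_1\|_J\|g_2\|_J .
\end{equation}

Let $x_n=2^n$ if $\kappa=0$ and $x_n=n$ if $\kappa>0$, and let $J_n=(x_n,x_{n+2})$, $n\ge1$. A solution of $\tau_2f=0$ is a \emph{Jost solution of Besov class} if $m(x)=e^{\kappa x}f(x)$ satisfies
\begin{equation}\label{3.2}
\lim_{x\to\infty}m(x)=1,\qquad\sum_{n\geq1}\inf_{c\in\R}\|m-c\|_{J_n}<\infty .
\end{equation}
There is at most one such solution.

\begin{theorem}\label{t3.2}
Assume Hypothesis \ref{h3.1}. Then $S_1\sim S_2$ if and only if $\tau_2f=0$ has a Jost solution $f$ of Besov class and $F(f)\ne0$. In this case
\begin{equation}\label{3.3}
e^{-\zeta'(0;S_1,S_2)}=\frac{\sin(\alpha)f'(0)+\cos(\alpha)f(0)}{\cos(\alpha)-\kappa\sin(\alpha)},
\end{equation}
and $\Im\zeta'(0;S_1,S_2)=\pi(n_2-n_1)$, where $n_j<\infty$ counts the negative eigenvalues of $S_j$.
\end{theorem}

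We begin with the sufficiency part, which rests on a family of positive comparison operators. Call a real function $h$ \emph{admissible} if $h'\in AC_{\rm loc}([0,\infty))\cap L^1((0,\infty))$, $h(\infty)=0$, and, when $\alpha\ne0$, $h'(0)=\kappa-1-\cot(\alpha)$. Put
\[
\varphi_h=e^{-\kappa x+h},\qquad q_h=h''+(h')^2-2\kappa h',\qquad\partial_hu=\varphi_h\,(u/\varphi_h)' .
\]
Then $(\tau_1+q_h)\varphi_h=0$ and $F(\varphi_h)\ne0$. The realization $S^h$ of $\tau_1+q_h$ with $F(u)=0$ is the operator of the positive closed form
\[
\fs_h(u)=\|\partial_hu\|^2+|u(0)|^2,\quad u\in e^hH^1((0,\infty)),
\]
with $H^1_0$ in place of $H^1$ if $\alpha=0$. Since $1/\varphi_h\notin L^2$, the map $u\mapsto(\partial_hu,u(0))$ has dense range in $L^2\oplus\mathbb C$ (in $L^2$ if $\alpha=0$). Hence the reproducing kernel of $\fs_h$, that is, the Green's function of $S^h$ at energy zero, is
\begin{equation}\label{3.4}
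G_h(x,x')=\phi_h(\min(x,x'))\,\varphi_h(\max(x,x')),\qquad\phi_h(x)=\varphi_h(x)\Big(b+\int_0^x\varphi_h^{-2}\Big),
\end{equation}
where $b=\varphi_h(0)^{-2}$ if $\alpha\neq0$ and $b=0$ if $\alpha=0$. Note that $F(\phi_h)=0$ and $\varphi_h\phi_h'-\varphi_h'\phi_h=1$.

The first lemma is a Jost--Pais formula, proved as in \cite{GM03}.

\begin{lemma}\label{l3.3}
Let $h$ be admissible and let $\tilde q\in L^1$ be real with compact support. Let $S'$ be the realization of $\tau_1+q_h+\tilde q$ with $F(u)=0$, and let $f$ be the solution of $(\tau_1+q_h+\tilde q)f=0$ that equals $\varphi_h$ for large $x$. Then $S^h\sim S'$ if and only if $F(f)\ne0$, and then $e^{-\zeta'(0;S^h,S')}=F(f)/F(\varphi_h)$.
\end{lemma}

\begin{proof}
By \eqref{3.4}, $X=\ol{|\tilde q|^{1/2}(S^h)^{-1/2}}$ is Hilbert--Schmidt, and $XX^*$ has the kernel $|\tilde q(x)|^{1/2}G_h(x,x')|\tilde q(x')|^{1/2}$. So Remark \ref{r2.5} applies with $K=X^*\sgn(\tilde q)X$. Write $G_h(x,x')=\varphi_h(x)\phi_h(x')+\cV(x,x')$, where $\cV$ is supported in $x'>x$. Then $f=\varphi_h-\cV\tilde qf$. The Volterra part of $XX^*\sgn(\tilde q)$ is trace class and quasi-nilpotent, so it contributes the factor $1$ to the determinant. The rank-one part gives
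\[
\det(I+K)=1+\int_0^\infty dx\,\phi_h\tilde qf=(f\phi_h'-f'\phi_h)(0)=F(f)/F(\varphi_h).
\]
Now apply Theorem \ref{t2.4}.
\end{proof}

Let $\eta_n$ be a smooth monotone \emph{step} that equals $1$ on $[0,x_{n+1}]$ and $0$ on $[x_{n+2},\infty)$, all $\eta_n$ being affine copies of one function.

\begin{lemma}\label{l3.4}
Let $h$ be admissible and $c\in[-1,1]$. Let $a$ be a step $\eta_n$, or a bump of width at most $|J_n|$ supported in $\ol{J_n}$. Then
\[
\int_0^\infty dy\,\big\|(S^{h+ca}+y)^{-1}-(S^h+y)^{-1}\big\|_1\le C|c|,
\]
where $C$ depends only on $\kappa$ and on a bound for $\|h'\|_{L^1}$.
\end{lemma}

\begin{proof}
Let $R=(S^h+y)^{-1}$ and $\tilde R=(S^{h+ca}+y)^{-1}$. Let $\ell$ be the width of the bump, or $\ell=|J_n|$ for a step, so that $\kappa\ell\le C$. The potential
\[
\tilde q=q_{h+ca}-q_h=ca''+c^2(a')^2+2c(h'-\kappa)a'
\]
satisfies $\|\tilde q\|_{L^1}\le C|c|/\ell$, and
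\begin{equation}\label{3.5}
\|\tilde R-R\|_1\le\big\||\tilde q|^{1/2}\tilde R\big\|_2\,\big\||\tilde q|^{1/2}R\big\|_2 .
\end{equation}
By \eqref{3.4}, $G_h(x,x)\le C|J_n|$ on $J_n$. For a step, therefore,
\[
\int_0^\infty dy\,\big\||\tilde q|^{1/2}R\big\|_2^2=\int_0^\infty dx\,|\tilde q(x)|\,G_h(x,x)\le C|c| .
\]
The same holds for $\tilde R$, which settles this case.

Let $a$ be a bump, supported in an interval $J$ of length $\ell$. For $u=Rg$ we claim that
\begin{equation}\label{3.6}
|u(x)|^2\le Cy^{-3/2}\|g\|^2,\qquad|(\partial_hu)(x)|^2\le Cy^{-1/2}\|g\|^2 .
\end{equation}
Indeed, $\fs_h(u)+y\|u\|^2\le\|g\|^2/y$. For $v=e^{-h}u$ one has $\|v'\|^2\le\|v'+\kappa v\|^2+\kappa|v(0)|^2\le C\fs_h(u)$ and $|v(x)|^2\le2\|v\|\|v'\|$, which gives the first bound. For $w=e^h\partial_hu$ one has $-w'+\kappa w=e^h(g-yu)$ and $|w(x)|^2\le2\|w\|\|w'-\kappa w\|$, which gives the second. By \eqref{3.5} and \eqref{3.6}, $\|\tilde R-R\|_1\le C|c|\ell^{-1}y^{-3/2}$, so the range $y\ge\ell^{-2}$ contributes at most $C|c|$.

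Now let $y\le\ell^{-2}$. By \eqref{3.6}, $\|1_JR\|_2^2\le C\ell y^{-3/2}$ and $\|1_J\partial_hR\|_2^2\le C\ell y^{-1/2}$. For $x,x_*\in J$,
\[
u(x)=\frac{\varphi_h(x)}{\varphi_h(x_*)}u(x_*)+\int_{x_*}^xdx'\,\frac{\varphi_h(x)}{\varphi_h(x')}(\partial_hu)(x').
\]
This writes $1_JR$ as a rank-one operator plus a product of two Hilbert--Schmidt operators, and
\[
\|1_JR\|_1\le C\big(\ell^{1/2}y^{-3/4}+\ell^{3/2}y^{-1/4}\big)\le C\ell^{1/2}y^{-3/4}.
\]
The same bounds hold for $\tilde R$. With $\gamma=e^{ca}$ one has $\partial_{h+ca}(\gamma u)=\gamma\partial_hu$, and hence
\[
\fs_{h+ca}(\gamma u)+y\|\gamma u\|^2=\fs_h(u)+y\|u\|^2+\int_Jdx\,(\gamma^2-1)\big(|\partial_hu|^2+y|u|^2\big).
\]
The operator of the left-hand side has the inverse $R'=\gamma^{-1}\tilde R\gamma^{-1}$. Thus
\[
R'-R=-(\partial_hR')^*(\gamma^2-1)\partial_hR-yR'(\gamma^2-1)R,
\]
which has trace norm at most $C|c|\ell y^{-1/2}$. Also $\|\tilde R-R'\|_1\le C|c|\,\|1_J\tilde R\|_1\le C|c|\ell^{1/2}y^{-3/4}$. Both bounds integrate over $(0,\ell^{-2})$ to at most $C|c|$.
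\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.2}, first part]
Suppose that a Jost solution $f$ of Besov class exists. We show that $S_1\sim S_2$ if and only if $F(f)\ne0$, and that \eqref{3.3} then holds.

Choose constants $c_n$ with $\sum_n\|m-c_n\|_{J_n}<\infty$; then $c_n\to1$. For $n\ge n_0$, with $n_0$ large, put $d_n=\ln c_n$ and $k_n=\ln(m/c_n)$ on $J_n$. By \eqref{3.1} and the power series of the logarithm, $\sum_n\|k_n\|_{J_n}<\infty$. Comparison on $J_n\cap J_{n+1}$ gives $\sum_n|d_n-d_{n+1}|<\infty$. Fix a smooth admissible $h_0$ with compact support, and let
\[
h=h_0+\sum_{n>n_0}(\eta_n-\eta_{n-1})k_n+\sum_{n\ge n_0}(d_n-d_{n+1})\eta_n .
\]
Summation by parts shows that $h=\ln m$ for large $x$. Expanding each $k_n$ in bumps gives $h=h_0+\sum_\nu b_\nu a_\nu$, with $a_\nu$ as in Lemma \ref{l3.4}, $|b_\nu|\le1$, and $\sum_\nu|b_\nu|<\infty$. So $h$ and the partial sums $h_N$ are admissible, $\|h_N'\|_{L^1}$ is bounded, and $h_N\to h$ uniformly.

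One has $(S^h+y)^{-1}=e^hB_h^{-1}e^h$, where $B_h$ is the operator of the form $\int_0^\infty e^{2h}(|v'+\kappa v|^2+y|v|^2)+e^{2h(0)}|v(0)|^2$. Hence the resolvents of $S^{h_N}$ converge in norm to those of $S^h$, and Lemma \ref{l3.4} yields
\[
\int_0^\infty dy\,\big\|(S^h+y)^{-1}-(S^{h_N}+y)^{-1}\big\|_1\le C\sum_{\nu>N}|b_\nu| .
\]
By Lemma \ref{l2.3}\,$(ii)$ with $\theta=\pi$, $S^{h_N}\sim S^h$ and $\zeta'(0;S^{h_N},S^h)\to0$. Since $q_{h_N}$ has compact support, Lemma \ref{l3.3} gives $S_1\sim S^{h_N}$ and $e^{-\zeta'(0;S_1,S^{h_N})}=F(\varphi_{h_N})/F(e^{-\kappa x})$. Letting $N\to\infty$,
\[
S_1\sim S^h,\qquad e^{-\zeta'(0;S_1,S^h)}=F(\varphi_h)/F(e^{-\kappa x}).
\]
Finally, $q-q_h$ has compact support, and Lemma \ref{l3.3} applied to $(S^h,S_2)$ proves the claim. The imaginary part follows from \eqref{2.2}.
\end{proof}

It remains to construct $f$ from the assumption $S_1\sim S_2$, which is in force in the next two lemmas. Since $E_1^-$ has rank at most one, $E_2^-$ has finite rank by Theorem \ref{t2.2}. Hence $\tau_2u=0$ is nonoscillatory \cite[Ch.~14]{We87}, and it has a principal solution $f$ \cite[Sect.~XI.6]{Ha64}:
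\begin{equation}\label{3.7}
f>0\ \text{ on some }[X_0,\infty),\qquad\int_{X_0}^\infty dx\,f(x)^{-2}=\infty .
\end{equation}

\begin{lemma}\label{l3.5}
There are $X$ and $C$ with the following property. Let $J=(c,c+\ell)$, where $c\ge X$, $\ell\le c/2$, and $\ell\le1$ if $\kappa>0$. Then the $L^2$-norms of $f$ on the two halves of $J$ differ by a factor of at most $C$.
\end{lemma}

\begin{proof}
Let $y=\ell^{-2}$ and $R_j=(S_j-iy)^{-1}$. By Lemma \ref{l2.3}\,$(i)$ with $\theta=\pi/2$, the operators $y(R_2-R_1)$, $y>0$, form a relatively compact subset of $\cB_1$. Hence $\varepsilon=y\|1_{(c/2,\infty)}(R_2-R_1)\|$ tends to $0$ as $c\to\infty$, uniformly in $\ell$. Rescale so that $\ell=y=1$; the new value of $\kappa$ stays bounded. Let $J_\pm=J\pm1$.

The kernel of $R_j$ is $u_j(\min(x,x'))v_j(\max(x,x'))$, where $u_j,v_j$ solve $\tau_jw=iw$ and have Wronskian one. One has $\|u_1\|_{L^2(J_-)}\|v_1\|_{L^2(J_+)}\le\|R_1\|\le1$. After multiplying $u_1,v_1$ by reciprocal constants, their Cauchy data at $c$ are therefore bounded, and by the Wronskian relation uniformly linearly independent. Put $g_-=u_11_{J_-}$ and $g_+=\ol{v_1}1_{J_+}$. Then
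\[
(g_-,R_jg_+)=\int\ol{g_-}\,u_j\cdot\int v_jg_+,
\]
and on $J$
\[
R_jg_+=u_j\int v_jg_+,\qquad R_j\ol{g_-}=v_j\int\ol{g_-}\,u_j .
\]
For $j=1$ both integrals are comparable to $1$. For small $\varepsilon$ we may thus normalize $u_2,v_2$ by $\int v_2g_+=\int v_1g_+$, and we obtain $\|u_2-u_1\|_{L^2(J)}+\|v_2-v_1\|_{L^2(J)}\le C\varepsilon$.

Let $\cV_j$ be the Volterra operator on $L^2(J)$ with kernel $v_j(x)u_j(x')-u_j(x)v_j(x')$, $x'<x$. Then $\|\cV_2-\cV_1\|\le C\varepsilon$, and $I+i\cV_1$ has a uniformly bounded inverse. A function $w$ solves $\tau_jw=0$ on $J$ if and only if $(I+i\cV_j)w$ is a linear combination of $u_j$ and $v_j$. Hence there is a solution of $\tau_1p=0$ with $\|f-p\|_{L^2(J)}\le C\varepsilon\|p\|_{L^2(J)}$. The assertion is clear for $p$, and so it holds for $f$ once $\varepsilon$ is small.
\end{proof}

Say that an entire function $\Phi$ has \emph{range $b$} if $\Phi(k^2)=\int_\R dr\,\sigma(r)\cos(kr)$ for some real even $\sigma\in C^\infty(\R)$ supported in $[-b,b]$. Then $\Phi(t^2S_j)$ enlarges supports by at most $bt$, by finite propagation speed. (For $\psi_1,\psi_2$ with supports at distance $d$, the Combes--Thomas estimate gives $(\psi_1,(S_j+k^2)^{-1}\psi_2)=O(e^{-kd})$ as $k\to\infty$. This is the Laplace transform of $(\psi_1,S_j^{-1/2}\sin(rS_j^{1/2})\psi_2)$, which therefore vanishes for $0\le r\le d$; see \cite[App.~2]{Si99}.)

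Let $\psi\in L^2$ have compact support at distance more than $bt$ from $0$. Then $\Phi(t^2S_1)\psi=\Phi(t^2\tau_1)\psi$, where the right-hand side is a convolution on $\R$. Moreover,
\begin{equation}\label{3.8}
\Phi(0)=0\quad\text{implies}\quad\int_0^\infty dx\,f\,\Phi(t^2S_2)\psi=0 .
\end{equation}
Indeed, $\Phi(\lambda)/\lambda$ then has range $b$ as well, so $\Phi(t^2S_2)\psi=\tau_2v$ for some $v\in\dom(S_2)$ with compact support in $(0,\infty)$, and Green's formula applies.

Put $t_n=|J_n|/1000$ and $J_n^*=(x_{n-1},x_{n+3})$. A family $(\phi_\iota)$ in $L^2$, indexed by a measure space $(\Omega,d\iota)$, is a \emph{Bessel family} if $\int_\Omega d\iota\,|(\phi_\iota,g)|^2\le C\|g\|^2$ for all $g$.

\begin{lemma}\label{l3.6}
Let $\Phi$ have range $3$ and $\Phi(0)=0$. Let $(\phi_\iota)$ and $(\psi_\iota)$ be Bessel families on $\Omega=\bigcup_n\Omega_n$. Suppose that for $\iota\in\Omega_n$ both functions are supported in $(x_n/3,\infty)$, and that $0<t(\iota)\le t_n$. Then
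\[
\int_\Omega d\iota\,\big|\big(\phi_\iota,[\Phi(t(\iota)^2S_2)-\Phi(t(\iota)^2S_1)]\psi_\iota\big)\big|<\infty .
\]
\end{lemma}

\begin{proof}
The singular value decomposition gives $\int_\Omega d\iota\,|(\phi_\iota,T\psi_\iota)|\le C\|T\|_1$ for $T\in\cB_1$. Since $|S_j|^{ir}=e^{-\pi rE_j^-}S_j^{ir}$, the function $\||S_2|^{ir}-|S_1|^{ir}\|_1$ is locally bounded. It is also subadditive, hence $O(1+|r|)$. For $\lambda>0$, $\Phi(\lambda)=\int_\R dr\,\tilde\Phi(r)\lambda^{ir}$ with a Schwartz function $\tilde\Phi$. So the positive spectra contribute at most
\[
C\int_\R dr\,|\tilde\Phi(r)|\,\big\||S_2|^{ir}E_2^+-|S_1|^{ir}E_1^+\big\|_1<\infty .
\]

Let $S_je=-\beta^2e$ with $\beta>0$ and $e$ real. The form of $\tau_j$ is nonnegative on $[X_0,\infty)$. Hence $\beta^2\|\chi e\|^2\le\|\chi'e\|^2$ for bounded Lipschitz functions $\chi$ vanishing on $[0,X_0]$. Taking $\chi=e^{\beta\min(x,N)/2}$ for $x\ge X_0+1$ and letting $N\to\infty$ gives Agmon's bound $e^{\beta x/2}e\in L^2$. As $|\Phi(-t^2\beta^2)|\le Ce^{3t\beta}$, this eigenvalue contributes at most
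\[
C\sum_ne^{3t_n\beta}\|1_{(x_n/3,\infty)}e\|^2\le C\sum_ne^{(3t_n-x_n/3)\beta}<\infty .
\]
There are only finitely many negative eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.2}, second part]
Assume $S_1\sim S_2$. We show that a multiple of the principal solution $f$ satisfies \eqref{3.2}. Throughout, $n$ is large.

Choose $\Psi\not\equiv0$ of range $1$ with $\Psi(0)=0$ and $\Psi\ge0$ on $[0,\infty)$. Put $\Gamma(\lambda)=c_0\int_\lambda^\infty dv\,\Psi(v)^3/v$, with $c_0$ such that $\Gamma(0)=1$. By the Paley--Wiener theorem, $\Gamma$ has range $3$. The convolution operators $Q_t=\Psi(t^2\tau_1)$ and $P_t=\Gamma(t^2\tau_1)$ satisfy Calder\'on's formula
\begin{equation}\label{3.9}
f=P_Tf+2c_0\int_0^T\frac{dt}{t}\,Q_t^3f .
\end{equation}
For $t\le t_n$, their kernels are bounded multiples of $t^{-1}$ times bumps supported in $[-t,t]$ and $[-3t,3t]$, respectively. Let $g_t$ be the kernel of $Q_t$.

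\emph{Step 1: Two summable sequences.} Let $\Omega_n=J_n^*\times(0,t_n]$ with the measure $t^{-2}dx\,dt$. By Plancherel's theorem, $\psi_{x,t}=t^{1/2}g_t(\cdot-x)$ is a Bessel family.

Let $\chi_{x,t}$ be the Haar function of $(x-2t,x+6t)$ for the weight $f^2$. That is, $\chi_{x,t}$ is supported in this interval, constant on each half, and positive on the left half, and $\int\chi_{x,t}f^2=0$, $\int\chi_{x,t}^2f^2=1$. The functions $\phi_{x,t}=f\chi_{x,t}$ that belong to one dyadic grid are orthonormal in $L^2$. Averaging Bessel's inequality over translations and dilations of the grid shows that $\phi_{x,t}$ is a Bessel family.

If $w_\pm$ are the integrals of $f^2$ over the two halves, the value of $\chi_{x,t}$ on the left half is $c_{x,t}=[w_+/(w_-(w_-+w_+))]^{1/2}$. By Lemma \ref{l3.5}, $c_{x,t}^{-1}\le Ct^{1/2}f^*(x,t)$, where $f^*(x,t)=\sup_{|x'-x|\le2t}f(x')$. The functions $\Psi(t^2S_j)\psi_{x,t}$ are supported in the left half. Hence, using \eqref{3.8},
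\[
(\phi_{x,t},\Psi(t^2S_2)\psi_{x,t})=0,\qquad(\phi_{x,t},\Psi(t^2S_1)\psi_{x,t})=c_{x,t}t^{1/2}(Q_t^2f)(x).
\]
Lemma \ref{l3.6} now gives
\begin{equation}\label{3.10}
\sum_n\gamma_n<\infty,\qquad\gamma_n=\int_{J_n^*}dx\int_0^{t_n}\frac{dt}{t^2}\,\frac{|(Q_t^2f)(x)|}{f^*(x,t)} .
\end{equation}

Next, apply Lemma \ref{l3.6} with counting measure, $t(n)=t_n$, and $\Phi(\lambda)=\lambda\Gamma(\lambda)$. Take $\phi_n=f1_{J_n^*}/\|f\|_{L^2(J_n^*)}$ and arbitrary unit vectors $\psi_n\in L^2(J_n)$; these are Bessel families because their supports have bounded overlap. Again the term with $S_2$ vanishes by \eqref{3.8}, and optimizing over $\psi_n$ gives
\begin{equation}\label{3.11}
\sum_n\gamma_n'<\infty,\qquad\gamma_n'=t_n^2\,\|\tau_1P_{t_n}f\|_{L^2(J_n)}\big/\|f\|_{L^2(J_n^*)} .
\end{equation}

\emph{Step 2: A pointwise bound.} Let $d(x)$ be the distance from $x\in J_n^*$ to $\partial J_n^*$, and let $N=\sup_{J_n^*}d^{1/2}f<\infty$. Use \eqref{3.9} at $x$ with $T=d(x)/2000\le t_n$. Only points with $d\ge d(x)/2$ enter, so
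\[
f(x)\le Cd(x)^{-1/2}\big(\|f\|_{L^2(J_n^*)}+\gamma_nN\big).
\]
Since $\gamma_n\to0$, it follows that $N\le C\|f\|_{L^2(J_n^*)}$. In particular,
\begin{equation}\label{3.12}
f\le C\mu_n\ \text{ within distance $3t_n$ of $J_n$},\qquad\mu_n=|J_n|^{-1/2}\|f\|_{L^2(J_n^*)} .
\end{equation}

\emph{Step 3: Approximation by free solutions.} Formula \eqref{3.9} represents $f-P_{t_n}f$ on $J_n$ as an integral of the functions $g_t(\cdot-x')$, each of norm $\|\cdot\|_{J_n}\le C/t$, against $2c_0(Q_t^2f)(x')\,dx'\,dt/t$. By \eqref{3.10} and \eqref{3.12}, $\|f-P_{t_n}f\|_{J_n}\le C\gamma_n\mu_n$. Let $p_n$ solve $\tau_1p_n=0$ with the Cauchy data of $P_{t_n}f$ at $x_n$. By \eqref{3.11} and \eqref{3.1}, $\|P_{t_n}f-p_n\|_{J_n}\le C\gamma_n'\mu_n$. Thus
\begin{equation}\label{3.13}
\|f-p_n\|_{J_n}\le\delta_n\mu_n,\qquad\sum_n\delta_n<\infty .
\end{equation}
Applying Lemma \ref{l3.5} a bounded number of times gives $\mu_{n+1}\le C\mu_n$ and $\mu_n\le C\sup_{J_n}f$. With \eqref{3.13}, $\mu_n\le C\sup_{J_n}|p_n|$.

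\emph{Step 4: A Levinson-type argument.} Let $w(x)=x$ if $\kappa=0$ and $w(x)=e^{2\kappa x}$ if $\kappa>0$. Then $\Lambda=w(x_{n+1})/w(x_n)>1$ does not depend on $n$. Write $p_n=e^{-\kappa x}[a_n+b_nw(x)/w(x_n)]$. Comparing $p_n$ and $p_{n+1}$ on $J_n\cap J_{n+1}$ by means of \eqref{3.13} gives
\begin{equation}\label{3.14}
|a_{n+1}-a_n|+|b_{n+1}-\Lambda b_n|\le\delta_n'(|a_n|+|b_n|),\qquad\sum_n\delta_n'<\infty .
\end{equation}

Suppose that $|b_n|>|a_n|$ for some sufficiently large $n$. Then $|b_{n+1}|\ge(\Lambda-2\delta_n')|b_n|$ and $|a_{n+1}|\le|a_n|+2\delta_n'|b_n|$, so the inequality persists. It follows that $a_n/b_n\to0$ and $|b_n|\ge c\Lambda^n$ for some $c>0$. By \eqref{3.13}, $f\ge c'e^{-\kappa x}w(x)$ for large $x$, with $c'>0$. This contradicts \eqref{3.7}.

Hence $|b_n|\le|a_n|$ for all large $n$, and $a_n\ne0$ because $\mu_n>0$. By \eqref{3.14}, $a_n\to a\ne0$ and $\Lambda|b_n|\le|b_{n+1}|+C\delta_n'$. As $b_n$ is bounded, summation gives $\sum_n|b_n|<\infty$. Finally, \eqref{3.1} and \eqref{3.13} yield
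\[
\|e^{\kappa x}f-a_n\|_{J_n}\le C(|b_n|+\delta_n).
\]
The finitely many remaining terms in \eqref{3.2} are finite by \eqref{3.1}. So $f/a$ is a Jost solution of Besov class, and $F(f)\ne0$ by the first part.
\end{proof}

\begin{remark}
Suppose $\int_0^\infty(1+x)|q|\,dx<\infty$, or merely $q\in L^1$ if $\kappa>0$. The usual Jost solution then satisfies
\[
m'(x)=-\int_x^\infty dx'\,e^{-2\kappa(x'-x)}q(x')m(x'),\qquad m''=2\kappa m'+qm .
\]
Hence $\sum_n\big(\|m'\|_{L^1(J_n)}+|J_n|\,\|m''\|_{L^1(J_n)}\big)<\infty$, and \eqref{3.2} follows from \eqref{3.1}. So \eqref{3.3} holds for all potentials in \cite[Sect.~4]{GK19} with $F(f)\ne0$, with or without the shift. For two potentials covered by Theorem \ref{t3.2}, additivity of $\zeta$ gives the ratio of their Jost functions. \hfill$\diamond$
\end{remark}

\begin{example}\label{e3.8}
Let $\alpha=0$ and $\kappa\ge0$. Fix a smooth bump $\sigma\ne0$ of width $1$ supported in $[0,1]$, and put
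\[
h(x)=\sum_{n\ge1}2^{-n}\sigma(16^n(x-n)),\qquad q=q_h .
\]
By \eqref{3.1}, $f=\varphi_h$ is a Jost solution of Besov class, and $f(0)=1$. So $S_1\sim S_2$ and $e^{-\zeta'(0;S_1,S_2)}=1$.

The form domains are $H_0^1$ and $e^hH^1_0$. Let $u=\sum_{n\geq1}2^{-n}\eta(\cdot-n)\in H^1_0$, where $\eta\in C_0^\infty((-1/2,1/2))$ equals $1$ on $[0,1/16]$. Since $\int_n^{n+1}(h')^2=4^n\|\sigma'\|^2$, neither $e^hu$ nor $e^{-h}u$ lies in $H^1$. Thus neither form domain contains the other, and the symmetrized determinant in \eqref{1.1} does not exist, even after a shift. Nevertheless, \eqref{1.3} and \eqref{3.3} hold. \hfill$\diamond$
\end{example}

\end{document}
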